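\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\mathrm{tr}\,}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\T}[1]{{}^t\!{#1}}
\newcommand{\tG}{\widetilde{G}}

\begin{document}
\title[Critical $L$-values of Siegel-Jacobi modular forms]{On the critical values of the standard $L$-function attached to Siegel-Jacobi modular forms}
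\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Siegel-Jacobi modular forms, critical values, reciprocity law, doubling method}
\subjclass[2020]{11F50, 11F67 (primary), 11F46, 11F70 (secondary)}

\maketitle
We prove a reciprocity law, of the shape predicted by Deligne, for the critical values of the twisted standard $L$-function of a cuspidal Siegel-Jacobi eigenform. It holds for every totally real field, degree, index, level and weight, on the whole critical range, and for characters of every signature. At most one value per form is omitted, and the $L$-function can have a pole there.

\tableofcontents

\section{Introduction}

The arithmetic of standard $L$-values of Siegel modular forms is treated systematically in Shimura's book \cite{Sh00}. For Siegel-Jacobi modular forms the standard $L$-function goes back to Shintani, and its analytic theory to Murase \cite{Mu} and Arakawa \cite{Ar}. Bouganis and Marzec \cite{BM17} extended this theory to arbitrary level and to totally real fields $F$. They also proved that certain values are algebraic multiples of a power of $\pi$ times the Petersson norm. Their work was published in two parts \cite{BM19,BM21}.

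For a form of degree $n$, weight $k=(k_v)$ and index $S$ of size $l$, twisted by a character $\chi$, the algebraicity theorem of \cite{BM17} assumes that $k_v>2n+l+1$, that the $k_v$ have the same parity, that $\chi_v(-1)=(-1)^{k_v}$, that $(n,F)\neq(1,\Q)$, and that the theta components are cuspidal (``Property A''). For $n\geq2$ a further inequality confines the point to the two ends of the critical interval, and several other points are excluded. In \cite{BM21} Property A is removed for $F=\Q$ and $k>6n+2l+1$. The introduction of \cite{BM17} asks for characters of any signature, for the removal of Property A, for the case $(n,F)=(1,\Q)$, and for a reciprocity law. We answer all four questions and treat the whole critical interval.

To state the results, let $f\neq0$ be a Siegel-Jacobi cusp form of any level, with $S$ totally positive definite. Assume that $f$ is a Hecke eigenform at the primes not dividing an ideal $\f c_f$, with Satake parameters $\mu_{\f p,1},\dots,\mu_{\f p,n}$ (see subsection \ref{sub:L}). Put $d=[F:\Q]$ and $\kappa_v=k_v-l/2$. For even $l$ let $\psi_S$ be the character of $F(\sqrt{(-1)^{l/2}\det 2S})/F$. For a Hecke character $\chi$ of finite order, and an ideal $\f c$ divisible by $\f c_f$ and by the conductor of $\chi$, set
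\begin{equation}\label{eq:Lambda}
\Lambda_{\f c}(s,f,\chi):=\prod_{\f p\nmid\f c}\prod_{j=1}^n\prod_{\pm}\bigl(1-\mu_{\f p,j}^{\pm1}\chi(\f p)N(\f p)^{-s}\bigr)^{-1}\cdot
\begin{cases}L_{\f c}(s,\chi\psi_S)&l\text{ even},\\ 1&l\text{ odd}.\end{cases}
\end{equation}
Remark \ref{rem:compare} compares this with the function in \cite{BM17}. In section \ref{sec:transfer} we attach to $f$ self-dual cuspidal representations $\tau_i$ of groups $\GL_{m_i}$ and integers $d_i\geq1$ such that
\begin{equation}\label{eq:factor}
\Lambda(s,f,\chi):=\prod_i\ \prod_{j=(1-d_i)/2}^{(d_i-1)/2}L(s+j,\tau_i\otimes\chi)
\end{equation}
has the same Euler factors as \eqref{eq:Lambda} at almost all primes. Here $j$ moves in steps of one, and $L$ denotes the product over all finite places.

We call $(t,\chi)$ a \emph{critical pair} of \emph{sign} $\epsilon=(\epsilon_v)$ if
\[
t\in\tfrac l2+\Z,\qquad n+1-\kappa_v\leq t\leq\kappa_v-n,\qquad \epsilon_v=(-1)^{t+n+l/2}\chi_v(-1)
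\]
for all real places $v$, and if in addition, for even $l$, we have $\epsilon=+$ when $t\geq1$ and $\epsilon=-$ when $t\leq0$. Here $\pm$ stands for a constant sign. This is Deligne's condition \cite{De} for the Gamma factor $\prod_v\prod_{j=1}^n\Gamma_\C(s+\kappa_v-j)$, multiplied for even $l$ by the factors $\Gamma_\R$ of the characters $\chi_v\sgn^{n+l/2}$. Critical pairs exist exactly when $\kappa_v>n$ for all $v$, which we assume from now on. For odd $l$ all $2^d$ signs occur, and \cite{BM17,BM21} only concern the sign $+$.

If $l$ is odd, $\kappa_v=n+\frac12$ for all $v$, and $\chi$ is one of the $\tau_i$, we call $(\frac12,\chi)$ the \emph{polar pair}. There is at most one such pair, and $\Lambda$ can have a pole there (Remark \ref{rem:pole}). With $D_F$ the discriminant and $\g(\chi)$ the Gauss sum, put
\[
Q(t,\chi):=\pi^{dt}\,i^{d(t+n+l/2)}D_F^{1/2}\g(\chi),\qquad P(f):=\pi^{n\sum_v\kappa_v}\langle f,f\rangle,
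\]
where the Petersson product is normalised by the volume, and
\[
(r,C^\epsilon):=\begin{cases}(n,\ 1)&l\text{ odd},\\ (n+1,\ N(\det2S)^{1/2})&l\text{ even},\ \epsilon=+,\\ (n,\ i^{dn})&l\text{ even},\ \epsilon=-.\end{cases}
\]

\begin{thm}\label{thm:main}
\begin{enumerate}
\item For each sign $\epsilon$ there are numbers $\Omega^\epsilon(f^\sigma)\in\C^\times$, depending only on the Hecke eigenvalues of $f^\sigma$, such that
\[
\sigma\left(\frac{\Lambda(t,f,\chi)}{Q(t,\chi)^r\,\Omega^\epsilon(f)}\right)=\frac{\Lambda(t,f^\sigma,\chi^\sigma)}{Q(t,\chi^\sigma)^r\,\Omega^\epsilon(f^\sigma)}
\]
for every $\sigma\in\Aut(\C)$ and every non-polar critical pair of sign $\epsilon$. The same holds after removing any finite set of Euler factors.
\item Let $l$ be even or $\epsilon=+$. Assume that $\kappa_v>3n/2$ for all $v$, or that all $d_i=1$. If the Fourier coefficients of $f$ lie in a CM field, then the law in {\rm(1)} holds with $C^\epsilon P(f^\sigma)$ in place of $\Omega^\epsilon(f^\sigma)$. If they are merely algebraic, then $\Lambda(t,f,\chi)\in\overline\Q\,\pi^{rdt}P(f)$.
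\end{enumerate}
\end{thm}

On the right half of the critical interval we obtain the Petersson norm as a period with no assumption on the weight or on the $d_i$.

\begin{thm}\label{thm:right}
Let $(t,\chi)$ be critical of sign $+$ with $t\geq\frac12$. If $F=\Q$ and $\chi^2=1$, assume that $t\notin\{1,\frac32\}$. If $t=\kappa_v-n$ for all $v$, assume that $\f c$ is divisible by one more prime, specified in subsection \ref{sub:rec}. If the Fourier coefficients of $f$ lie in a CM field, then for all $\sigma\in\Aut(\C)$
\[
\sigma\left(\frac{\Lambda_{\f c}(t,f,\chi)}{Q(t,\chi)^r\,C^+P(f)}\right)=\frac{\Lambda_{\f c}(t,f^\sigma,\chi^\sigma)}{Q(t,\chi^\sigma)^r\,C^+P(f^\sigma)} .
\]
If they are merely algebraic, then the quotient is algebraic.
\end{thm}

\noindent\textbf{The method and earlier work:} We first show that Property A always holds. This is the classical form of the tensor decomposition of representations of the Jacobi group \cite{BeS,Ik}, and it leads us to Hilbert-Siegel forms of weight $\kappa$.

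Theorem \ref{thm:right} then comes from the doubling method of Garrett \cite{Ga} and of Piatetski-Shapiro and Rallis \cite{PSR}, with Shimura's sections at the bad places and the differential operators of B\"ocherer and Ibukiyama \cite{Bo,Ib}. In integral weight such results are largely known \cite{Sh00,Liu,HK}. The most recent are those of Horinaga and Kakuhama \cite{HK}, who treat the left half plane and the point $1$, apart from some quadratic characters over $\Q$. From them we take the idea of disposing of the degenerate Fourier coefficients through singular forms. For algebraicity in half-integral weight, under a parity condition, see \cite[Theorem 28.8]{Sh00} and \cite{Me}.

For the other signs, and at the points left out of Theorem \ref{thm:right}, no holomorphic Eisenstein series is at our disposal, so we study the factors of \eqref{eq:factor} one at a time. For symplectic $\tau_i$ we quote \cite{GR,JST}. For orthogonal $\tau_i$ we construct an auxiliary vector-valued cusp form and apply the doubling method to it. The missing points are reached by a cubic base change, and the two halves of the critical interval are joined by a theorem of Harder and Raghuram \cite{HR}.

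The factorisation \eqref{eq:factor} rests on the work of Arthur \cite{A} and of Gan and Ichino \cite{GI}. The results left pending in \cite{A} are supplied in the preprints \cite{AGIKMS,HD}. Theorem \ref{thm:right} is independent of this classification.

\medskip
\noindent\textbf{What is left open:}
\begin{enumerate}
\item Suppose that $\min_v\kappa_v\leq3n/2$ and some $d_i>1$. Theorem \ref{thm:main}(1) and Theorem \ref{thm:right} still apply. However, we obtain Theorem \ref{thm:main}(2) only if at least one non-polar value in Theorem \ref{thm:right} is non-zero.
\item At the finitely many bad primes we use the Euler factors of \eqref{eq:factor}, or none. We do not compare them with those of \cite{BM17}.
\item We do not compare the $\Omega^\epsilon(f)$ with motivic periods.
\end{enumerate}

\noindent\textbf{Contents of the sections:} Section \ref{sec:notation} fixes notation, and section \ref{sec:forms} treats the theta decomposition and the Galois action. In section \ref{sec:Eis} we prove a reciprocity law for Eisenstein series, and in section \ref{sec:doubling} we deduce Theorem \ref{thm:right}. Sections \ref{sec:transfer} and \ref{sec:GL} deal with the $\tau_i$ and their $L$-values. Theorem \ref{thm:main} is proved in section \ref{sec:final}.

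\section{Notation}\label{sec:notation}

\begin{itemize}
\item $\f o$, $\f d$ and $\A$ are the integers, the different and the adeles of $F$, and $N$ is the norm to $\Q$. Subscripts $\a$ and $\h$ denote archimedean and finite parts. The measure on $\A_\h$ gives $\widehat{\f o}$ volume one. We put $i^a=e^{\pi ia/2}$.
\item $\Psi$ is the character of $\A/F$ with archimedean part $\mathbf e(x)=\prod_ve^{2\pi ix_v}$. For $\sigma\in\Aut(\C)$ we define $u=u_\sigma\in\widehat\Z^\times$ by $\sigma(\Psi(x))=\Psi(ux)$ for $x\in\A_\h$. Complex conjugation is denoted by $c$.
\item A function $q$ on a set with an action of $\Aut(\C)$ is \emph{equivariant} if $\sigma(q(x))=q(x^\sigma)$. We write $A\sim B$ if $A=qB$ with $q$ equivariant and nowhere zero.
\item Twisting characters $\chi$ have finite order. Gauss sums are normalised so that $\sigma(\g(\chi))=\chi^\sigma(u)\g(\chi^\sigma)$. Hence $\g(\chi\chi')\sim\g(\chi)\g(\chi')$, and $\g(\chi)\sim N(a)^{1/2}$ if $\chi$ belongs to $F(\sqrt a)/F$. By the Siegel-Klingen theorem and the functional equation,
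\begin{equation}\label{eq:SK}
L_{\f c}(j,\chi)\sim(2\pi i)^{dj}D_F^{1/2}\g(\chi)\quad\text{if $j\geq1$ and $\chi_v(-1)=(-1)^j$ for all $v\in\a$.}
\end{equation}
\item $G^n=\Sp_n\subset\GL_{2n}$, with elements $x=\left(\begin{smallmatrix}a_x&b_x\\c_x&d_x\end{smallmatrix}\right)$, Siegel parabolic $P^n$, and $\eta_n=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. We put $j(x,z)=\prod_v\det(c_xz+d_x)_v$. The block embedding is $\iota:G^n\times G^n\to G^{2n}$.
\item A tilde denotes the metaplectic double cover. The group $G^n(F)$ embeds in $\tG^n(\A)$, and $\iota$ lifts to the covers.
\item For $x\in G^n_\h$ we put $x^\sigma=\left(\begin{smallmatrix}a_x&ub_x\\u^{-1}c_x&d_x\end{smallmatrix}\right)$, and for $x\in G^n(\A)$ we put $x^\dagger=\left(\begin{smallmatrix}a_x&-b_x\\-c_x&d_x\end{smallmatrix}\right)$. Both automorphisms lift uniquely to the covers.
\end{itemize}

\section{Siegel-Jacobi modular forms and their theta components}\label{sec:forms}

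For later use we also allow $l=0$, with $\det2S=1$ and $\psi_S=1$.

\subsection{The Galois action}
A \emph{weight} is a family $\lambda=(\lambda_{v,1}\geq\dots\geq\lambda_{v,n})_{v\in\a}$ with entries in $\frac l2+\Z$, and $|\lambda|$ is the sum of all its entries. If $l>0$, we only use scalar weights. We realise the representation $\rho_\lambda=\bigotimes_v\rho_{\lambda_v}$ of highest weight $\lambda$ on a space $U$ defined over $\Q$. We give $U$ a rational positive definite symmetric form with $\rho_\lambda(\T a)=\T\rho_\lambda(a)$.

Let $M^n_\lambda\supset S^n_\lambda$ be the spaces of holomorphic Hilbert-Siegel modular forms and cusp forms of all levels. We also view their elements as functions on $G^n(F)\backslash\tG^n(\A)$, genuine if and only if $l$ is odd, so that $\tG^n_\h$ acts by right translation. Applying $\sigma$ to the Fourier coefficients of $g$ gives a modular form $g^\sigma$, whose weight is obtained by permuting the $\lambda_v$ \cite[Theorems 10.4, 10.7]{Sh00}. We shall use the bilinear form $[g,g']:=\langle g',g^c\rangle$, which satisfies $[g,g^c]=\langle g,g\rangle$.

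For $\varphi$ in the Schwartz space $\mathcal S$ of $M_{l,n}(\A_\h)$ put
\[
\Theta_\varphi(z,w):=\sum_{y\in M_{l,n}(F)}\varphi(y)\,\mathbf e\bigl(\tr(S[y]z+2\,\T ySw)\bigr),\qquad S[y]=\T ySy .
\]
Let $\omega$ be the Weil representation attached to $S$ and $\Psi$, so that $x\Theta_\varphi=\Theta_{\omega(x)\varphi}$. The formula $(\omega(p)\varphi)(0)=\vartheta(p)\varphi(0)$, read adelically, defines a character $\vartheta$ of $\widetilde P^n(\A)$. It is trivial on $P^n(F)$, and $|\vartheta(p)|=|\det a_p|^{l/2}$. For even $l$ it equals $\psi_S(\det a_p)|\det a_p|^{l/2}$.

\begin{lem}\label{lem:galois}
For $x\in\tG^n_\h$, $p\in\widetilde P^n_\h$, $\varphi\in\mathcal S$ and $g\in M^n_\lambda$ we have
\[
\sigma\circ(\omega(x)\varphi)=\omega(x^\sigma)(\sigma\circ\varphi),\qquad\sigma(\vartheta(p))=\vartheta(p^\sigma),\qquad(xg)^\sigma=x^\sigma g^\sigma .
\]
\end{lem}
\begin{proof}
In the Schr\"odinger representation, conjugation by $\sigma$ turns the action of a Heisenberg element $(h_1,h_2,h_3)$ into that of $(h_1,uh_2,uh_3)$. Together with $x\mapsto x^\sigma$ this is an automorphism of the Jacobi group. By Schur's lemma the two sides of the first identity differ by a character of $\tG^n_\h$, which must be trivial. The second identity follows from the first.

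In integral weight the third identity is \cite[Lemma 10.5]{Sh00}. For odd $l$ choose $\theta=\Theta_\varphi(z,0)\neq0$. The identity holds for $\theta$ by the above, and for $g\theta$ because its weight is integral. Hence it holds for $g$.
\end{proof}

\subsection{Property A}
Let $S^n_{k,S}$ be the space of Siegel-Jacobi cusp forms of all levels, as in \cite[section 3]{BM17}. Cuspidality means that for each $\gamma\in G^n(F)$ the expansion of $f|\gamma$ involves $\mathbf e(\tr(Tz+2\,\T ySw))$ only for totally positive definite $T-S[y]$.

\begin{prop}\label{prop:theta}
The map $g\otimes\varphi\mapsto g\Theta_\varphi$ is an isomorphism $S^n_\kappa\otimes\mathcal S\to S^n_{k,S}$. It commutes with $\Aut(\C)$, and
\[
\langle g\Theta_\varphi,g'\Theta_{\varphi'}\rangle=\beta\,\langle g,g'\rangle\int\varphi\overline{\varphi'},\qquad\beta:=D_F^{-nl/2}N(\det4S)^{-n/2}.
\]
In particular, every cusp form has Property A.
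\end{prop}
\begin{proof}
Write the coefficient of $\mathbf e(\tr(Tz+2\,\T ySw))$ in $f$ as $a_y(T-S[y])$, and put $f_y=\sum_Ta_y(T)\mathbf e(\tr Tz)$. Since $f$ is invariant under a lattice in the Heisenberg group, $y\mapsto f_y$ is supported on a lattice and periodic under a sublattice. Thus $f=\sum_jg_j\Theta_{\varphi_j}$, a finite sum with the $\varphi_j$ linearly independent. In any such expression $f_y=\sum_j\varphi_j(y)g_j$. So the $g_j$ are determined by the $\varphi_j$, and they span the same space as the components $f_y$.

For $\gamma\in G^n(F)$ we have $f|\gamma=\sum_j(g_j|\gamma)\Theta_{\varphi_j'}$. The $\varphi'_j$ are the images of the $\varphi_j$ under an operator of the Weil representation, so they are linearly independent and do not depend on $z$. Taking $\gamma$ in a small congruence subgroup shows that the $g_j$ are modular. For general $\gamma$ we see that the $g_j|\gamma$ span the same space as the components of $f|\gamma$. Hence $f$ is cuspidal if and only if all $g_j$ are. Compatibility with $\sigma$ is clear from the expansions.

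For the inner product write $w=h_1z+h_2$ and average over $h_1$ and $h_2$. The average over $h_2$ keeps the diagonal terms. The average over $h_1$ then unfolds to
\[
D_F^{-nl/2}\int\varphi\overline{\varphi'}\ \prod_v\int_{M_{l,n}(\R)}e^{-4\pi\tr(S_v[h_1]\mathrm{Im}\,z_v)}dh_1=\beta\det(\mathrm{Im}\,z)^{-l/2}\int\varphi\overline{\varphi'} .\qedhere
\]
\end{proof}

\subsection{The standard $L$-function}\label{sub:L}
We always take $\f c_f$ to be divisible by $2\f d$, and such that $2S$ is unimodular and $f$ is spherical at every $\f p\nmid\f c_f$. At such a prime the cover splits over $G^n(\f o_{\f p})$. We say that $g\in M^n_\lambda$ has Satake parameters $\mu_{\f p,j}$ if the Hecke algebra acts on $g$ as it does on the spherical vector of the representation unitarily induced from the character
\begin{equation}\label{eq:ps}
\vartheta^{-1}|\vartheta|\prod_j\mu_{\f p,j}^{\mathrm{ord}(a_j)}
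\end{equation}
of the Borel subgroup, where $a_1,\dots,a_n$ are the torus coordinates. We define $\Lambda_{\f c}(s,g,\chi)$ by \eqref{eq:Lambda}.

The principal series of the Jacobi group used in \cite{Mu} and \cite[section 7]{BM17} is the tensor product of this induced representation with the Schr\"odinger-Weil representation. In the latter, the vectors fixed by the integral Heisenberg group form a line, which is also fixed by $G^n(\f o_{\f p})$. So $f$ is an eigenform with parameters $\mu_{\f p,j}$ if and only if all its components are.

By Lemma \ref{lem:galois} and \eqref{eq:ps}, $g^\sigma$ is again an eigenform, and the numbers $N(\f p)^{l/2}\mu_{\f p,j}^{\pm1}$ are conjugated by $\sigma$. Hence \emph{the inverse Euler factors at $t\in\frac l2+\Z$ are equivariant}. For a cusp form $g$, unitarity makes $\{\mu_{\f p,j}^{\pm1}\}$ stable under complex conjugation. Therefore $g^c$ has the same parameters as $g$.

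\begin{rem}\label{rem:compare}
The integer called $\sigma$ in \cite{BM17} is our $t+n+l/2$. For even $l$ the doubling identity there computes the normalised Hecke series $\f L(\chi,s)D(s+n+l/2,f,\chi)$ multiplied by $L(s+n,\chi\psi_S)$. At the good primes this product is our $\Lambda$, by the unramified formula \eqref{eq:unram} below. The Hecke series itself differs from the Euler product of degree $2n$ by the factor $L(s,\chi\psi_S)/L(s+n,\chi\psi_S)$, which is not recorded in \cite{BM17}.
\end{rem}

\section{Algebraic properties of Siegel-type Eisenstein series}\label{sec:Eis}

In this section and the next we fix $t\in\frac l2+\Z$ with $t\geq\frac12$, and put $h=t+n$ and $k_0=h+l/2\in\Z$. We consider characters with $\chi_v(-1)=(-1)^{k_0}$ for all $v$, and we exclude the case
\begin{equation}\label{eq:exc}
F=\Q,\qquad\chi^2=1,\qquad t\in\{1,\tfrac32\}.
\end{equation}
Let $I(s,\chi)$ be the space of smooth functions on $\tG^{2n}_\h$ with
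\[
\phi(px)=\vartheta(p)^{-1}\chi(\det a_p)|\det a_p|^{s+n+l/2}\phi(x),\qquad p\in\widetilde P^{2n}_\h .
\]
Extend $\phi\in I(t,\chi)$ to a flat section, multiply it by the archimedean section $j(x,i)^{-h}|j(x,i)|^{t-s}$, and sum over $P^{2n}(F)\backslash G^{2n}(F)$. This defines $E(x,s;\phi)$.

\begin{thm}[{Shimura, \cite[Theorem 17.7]{Sh00}}]\label{thm:Shimura}
Outside \eqref{eq:exc}, the series $E(x,s;\phi)$ is regular at $s=t$, and its value $E(\phi)$ there is a holomorphic modular form of parallel weight $h$.
\end{thm}

Shimura uses the sections attached to the groups $\Gamma_0$ of arbitrary level. Their translates under $\tG^{2n}(\widehat{\f o})$ span all flat sections.

The normalising factor of this series is
\[
b(s,\chi):=\begin{cases}L(s+n,\chi\psi_S)\prod_{j=1}^nL(2s+2n-2j,\chi^2)&l\text{ even},\\ \prod_{j=1}^nL(2s+2n+1-2j,\chi^2)&l\text{ odd}.\end{cases}
\]
Put $B=N(\det2S)^{1/2}Q(t,\chi)$ for even $l$, and $B=1$ for odd $l$. By \eqref{eq:SK},
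\begin{equation}\label{eq:b}
b_{\f c}(t,\chi)\sim\pi^{dn(h+t)}D_F^{n/2}\g(\chi)^{2n}B .
\end{equation}

For $\phi\in I(t,\chi)$ define $\phi^\sigma(x^\sigma):=\sigma(\phi(x))$. Then $\phi^\sigma\in I(t,\chi^\sigma)$ by Lemma \ref{lem:galois}. We need to know this action at the two elements
\[
\gamma_{2n}:=\eta_{2n},\qquad\gamma_n:=\delta:=\iota(\eta_n,1)\,\diag[\alpha,\T\alpha^{-1}],\quad\text{where }\alpha=\begin{pmatrix}1_n&1_n\\0&1_n\end{pmatrix}.
\]
Write $z=\left(\begin{smallmatrix}z_1&z_2\\\T z_2&z_4\end{smallmatrix}\right)$. Then $j(\gamma_m,z)=\prod_v\det\zeta_v$, where $\zeta=z$ for $m=2n$ and $\zeta=z_1+z_2+\T z_2+z_4$ for $m=n$. In the cover we factor $\gamma_m=\gamma_{m,\a}\gamma_{m,\h}$ so that $j(\gamma_{m,\a},z)^{1/2}=\prod_vi^{m/2}\det(\zeta_v/i)^{1/2}$.

\begin{lem}\label{lem:weyl}
Put $c_S:=i^{dl/2}D_F^{-l/2}N(\det2S)^{-1/2}$. For $m\in\{n,2n\}$ the number $(c_S/\g(\chi))^m\phi(\gamma_{m,\h}x)$ is an equivariant function of $(\chi,\phi,x)$.
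\end{lem}
\begin{proof}
On adelic Schwartz functions $\gamma_m$ acts by a rational linear substitution followed by a partial Fourier transform. So $(\omega(\gamma_m)\varphi)(0)$ is the integral of $\varphi$, for the Tamagawa measure, over a copy $Y$ of $M_{l,m}$. For $m=n$ this copy is the diagonal.

Take $\varphi_\a(y)=\mathbf e(\tr S[y]z)$. Then $(\omega(\gamma_{m,\a})\varphi_\a)(0)=j(\gamma_{m,\a},z)^{-l/2}$, and the integral of $\varphi_\a$ over $Y_\a$ is $N(\det2S)^{-m/2}\prod_v\det(\zeta_v/i)^{-l/2}$. It follows that
\[
(\omega(\gamma_{m,\h})\varphi_\h)(0)=c_S^m\int_{Y_\h}\varphi_\h .
\]
We have $\gamma_{m,\h}^\sigma=p\gamma_{m,\h}$ with $p\in\widetilde P^{2n}_\h$ and $\det a_p=u^m$. Applying $\sigma$ to the last formula and using Lemma \ref{lem:galois} gives $\vartheta(p)=\sigma(c_S^m)/c_S^m$. Therefore
\[
\sigma(\phi(\gamma_{m,\h}x))=\frac{c_S^m}{\sigma(c_S^m)}\chi^\sigma(u)^m\phi^\sigma(\gamma_{m,\h}x^\sigma),
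\]
which is the assertion.
\end{proof}

\begin{prop}\label{prop:Eis}
We have $E(\phi)^\sigma=E(\phi^\sigma)$.
\end{prop}
\begin{proof}
Let $T\in Sym_{2n}(F)$ be totally positive definite. Let $\Sigma$ be a finite set of primes, containing the divisors of $2\f d$, outside which $2S$ and $T$ are unimodular and $\phi$ is spherical. The $T$-th Fourier coefficient of $E(\phi)$ is $D_F^{-n(2n+1)/2}$ times the product of the following three factors; see \cite[section 16]{Sh00} for the first two.

(i) The archimedean places contribute
\[
\prod_v\frac{i^{-2nh}(2\pi)^{2nh}\det(T_v)^{t-1/2}}{2^{n(2n-1)}\Gamma_{2n}(h)}\sim i^{dnl}\pi^{dn(h+t)}N(\det T)^{t-1/2},
\]
since $\Gamma_{2n}(h)=\pi^{n(2n-1)/2}\prod_{j=0}^{2n-1}\Gamma(h-j/2)\in\pi^{n^2}\Q^\times$.

(ii) The primes outside $\Sigma$ contribute $b(t,\chi)^{-1}$ for odd $l$, and $L(t,\chi\psi_S\psi_T)/b(t,\chi)$ for even $l$, with the Euler factors in $\Sigma$ removed. Here $\psi_T$ belongs to $F(\sqrt{(-1)^n\det T})/F$. By \eqref{eq:SK} the numerator is $\sim B\,N(\det T)^{1/2}$.

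(iii) The primes in $\Sigma$ contribute the regularised integral
\[
\int_{Sym_{2n}(F_\Sigma)}\phi\left(\gamma_{2n,\h}\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)\right)\Psi(-\tr Ty)\,dy .
\]
As $T$ is non-degenerate, the integral may be taken over a large compact open subgroup; this is Karel's lemma \cite{Ka}, which also holds on the cover. It is thus a finite sum. By Lemma \ref{lem:weyl} and the substitution $y\mapsto uy$, it is an equivariant multiple of $(\g(\chi)/c_S)^{2n}\sim i^{dnl}\g(\chi)^{2n}$.

By \eqref{eq:b} the whole product is equivariant. So all non-degenerate coefficients of $E(\phi)^\sigma-E(\phi^\sigma)$ vanish. This difference is therefore a singular form of degree $2n$ and weight $h>n-\frac12$, and such a form is zero (cf.\ \cite[Theorem 5.6]{Sh94}).

We recall an argument for this which covers both parities. A singular form is annihilated by the element $\det(\partial/\partial z_v)$ of the enveloping algebra, acting on the left. Its level group is Zariski dense, so it is annihilated by all complex conjugates of this element under the adjoint group. Hence it is annihilated by $\det(\f p_v^+)$ acting on the right. But the generalised Verma module of scalar weight $h>n-\frac12$ is irreducible, so a non-zero form of weight $h$ generates a free $U(\f p_v^+)$-module.
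\end{proof}

\section{The Doubling Method}\label{sec:doubling}

Let $\lambda$ be a weight with $\lambda_{v,n}\geq h$ for all $v$, and put $\nu_{v,j}=\lambda_{v,j}-h$. Let $\f c$ be divisible by $2\f d$ and by the conductor of $\chi$, with $2S$ unimodular outside $\f c$. Let $K\subset G^n(\widehat{\f o})$ be the principal congruence subgroup whose level is a high power of $\f c$. For odd $l$ we lift $K$ to the cover by requiring it to fix the characteristic function of $M_{l,n}(\widehat{\f o})$. Then $K^\sigma=K$.

Let $V\subset S^n_\lambda(K)$ be a full eigenspace of the Hecke algebra outside $\f c$. By subsection \ref{sub:L} we have $V^c=V$, so $[\ ,\ ]$ is non-degenerate on $V$.

\subsection{The differential operator}
For each $v$ consider the pluriharmonic polynomials $H$ on $M_{2h,n}$ with $H(ya)=\rho_{\nu_v}(\T a)H(y)$. They form a space defined over $\Q$, which is non-zero because $2h\geq2n$. Let $H_j$ be a real orthonormal basis for a rational $O(2h)$-invariant inner product. By classical invariant theory,
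\[
\sum_jH_j(y_1)\otimes H_j(y_2)=\mathcal P_v(\T yy),\qquad y=(y_1\ y_2),
\]
for a rational polynomial $\mathcal P_v$ on $Sym_{2n}$, which we choose to depend only on $h$ and $\lambda_v$. It satisfies
\begin{equation}\label{eq:P}
\mathcal P_v(\diag[a,a']\,T\,\T{\diag[a,a']})=(\rho_{\nu_v}(a)\otimes\rho_{\nu_v}(a'))\,\mathcal P_v(T).
\end{equation}

Let $\mathcal D$ be the constant coefficient differential operator, followed by restriction to $z_2=0$, which sends $\mathbf e(\tr Tz)$ to $\bigotimes_v\mathcal P_v(T_v)\,\mathbf e(\tr(T_1z_1+T_4z_4))$. It intertwines the action of $\iota(x,x')$ in weight $h$ with that of $(x,x')$ in weight $(\lambda,\lambda)$ \cite[Theorem 1]{Ib}. For odd $2h$ we only need scalar $\lambda$, and then $\mathcal D$ is a multiple of B\"ocherer's operator \cite{Bo}, which has this property in every complex weight. We identify $U\otimes U$ with $\mathrm{End}(U)$.

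\begin{lem}\label{lem:kernel}
For some $q\in\Q^\times$,
\[
\mathcal D\bigl(j(\delta_\a,z)^{-h}\bigr)=q\,\pi^{-|\nu|}(2i)^{-dnh}\rho_\lambda\Bigl(\frac{z_1+z_4}{2i}\Bigr)^{-1}.
\]
\end{lem}
\begin{proof}
We work at one place. The map $x\mapsto\delta\iota(x,x^\dagger)\delta^{-1}$ sends the perfect group $\tG^n$ into $\widetilde P^{2n}$, so every character of $\widetilde P^{2n}$ is trivial on its image. Hence the left side is invariant under all $(x,x^\dagger)$. A holomorphic function with this invariance is determined by its value at $(i,i)$, and that value commutes with $\rho_\lambda(U(n))$. So the left side equals $q'\det(z_1+z_4)^{-h}\rho_\nu(z_1+z_4)^{-1}$ for a scalar $q'$.

The derivatives of $\det(\zeta)^{-h}$ are $\det(\zeta)^{-h}$ times rational polynomials in $\zeta^{-1}$. Thus $q'\in(2\pi i)^{-|\nu|}\Q$. Finally, $\det(\zeta/i)^{-h}$ is a positive multiple of $\int_{M_{2h,n}(\R)}e^{2\pi i\tr(\T yy\zeta)}dy$. Applying $\mathcal D$ inserts the positive semi-definite matrix $\sum_jH_j(y)\otimes H_j(y)$ in this integral, so $q'\neq0$.
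\end{proof}

\subsection{The main identity}
Define $\phi_\chi\in I(t,\chi)$ as follows. It is spherical outside $\f c$. At the primes dividing $\f c$ it is supported on the open set $\widetilde P^{2n}\delta\,\iota(K\times1)$ and is right invariant under $\iota(K\times1)$. It is normalised by $\phi_\chi(\delta_\h)=(\g(\chi)/c_S)^n$.

As in the last proof, $\phi(\delta\iota(x,x^\dagger)y)=\phi(\delta y)$ for every section $\phi$. So $\phi_\chi$ is invariant under $\iota(K\times K)$. Lemma \ref{lem:weyl} gives $\phi_\chi^\sigma=\phi_{\chi^\sigma}$. By Proposition \ref{prop:Eis}, the form
\[
\mathcal K_\chi:=\mathcal DE(\phi_\chi)\in M^n_\lambda(K)\otimes M^n_\lambda(K)
\]
therefore satisfies $\mathcal K_\chi^\sigma=\mathcal K_{\chi^\sigma}$, where the right side is formed in the conjugate weight. If $\mathcal K_\chi=\sum_jg_j\otimes g_j'$, we put $\mathcal K_\chi*g:=\sum_j[g,g'_j]g_j$.

\begin{prop}\label{prop:identity}
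The function $\Lambda_{\f c}(s,V,\chi)$ is finite at $s=t$. For $g\in V$ we have $\mathcal K_\chi*g=Zg$, where
\[
Z\sim\frac{\Lambda_{\f c}(t,V,\chi)}{\pi^{|\lambda|}\,\beta\,B\,Q(t,\chi)^n}.
\]
\end{prop}
\begin{proof}
We give maximal compact subgroups volume one and use the measure $\det(y)^{-n-1}dx\,dy$ on the Siegel upper half space. By Siegel's formula and \eqref{eq:SK}, the volume $\mathbf v$ of $G^n(F)\backslash G^n(\A)$ lies in $\pi^{dn(n+1)/2}\Q^\times$.

On holomorphic forms lifted to the group, $\mathcal D$ is given by an element $X$ of $U(\f p^+)\otimes\mathrm{End}(U)$, followed by restriction along $\iota$. Let $\Phi_s$ be $X$ applied to the global section defining $E(x,s;\phi_\chi)$. Then $\mathbf v\,(\mathcal K_\chi*g)(x)$ is the value at $s=t$ of
\[
\int_{G^n(F)\backslash G^n(\A)}(XE)(\iota(x,y),s;\phi_\chi)\,g(y^\dagger)\,dy=\int_{G^n(\A)}\Phi_s(\delta\iota(y,1))\,g(xy^{-1})\,dy .
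\]
This equality is the basic identity of \cite{PSR}, valid for large $\mathrm{Re}(s)$; only the open orbit contributes because $g$ is cuspidal.

The right side is $\phi_\chi(\delta_\h)g(x)$ times a product of local factors. The primes dividing $\f c$ contribute the volume of $K$. By \cite{PSR}, and \cite{Gan} for the metaplectic group, the other primes contribute
\begin{equation}\label{eq:unram}
\Lambda_{\f c}(s,V,\chi)/b_{\f c}(s,\chi).
\end{equation}

Since $\lambda_{v,n}>n$, the form $g$ generates a holomorphic discrete series at each real place. The lowest $K$-type has multiplicity one, so the archimedean factor is a scalar. It is computed by integrating against a matrix coefficient, and this integral converges for $\mathrm{Re}(s)>0$. At $s=t$, Lemma \ref{lem:kernel} shows that the section is $q\pi^{-|\nu|}(2i)^{-dnh}$ times the normalised matrix coefficient of the lowest $K$-type. By Schur orthogonality the scalar is this constant times $\dim U$, divided by the formal degree. The formal degree lies in $\pi^{-dn(n+1)/2}\Q^\times$, by Hua's integral in scalar weight and Harish-Chandra's formula in general.

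None of the rational numbers above changes when the $\lambda_v$ are permuted. Hence
\[
Z\sim\pi^{dnh-|\lambda|}(2i)^{-dnh}\Bigl(\frac{\g(\chi)}{c_S}\Bigr)^n\frac{\Lambda_{\f c}(t,V,\chi)}{b_{\f c}(t,\chi)} .
\]
It remains to insert \eqref{eq:b} and the equality $(2i)^{dnh}c_S^n=(2i)^{dnk_0}\beta$.
\end{proof}

\subsection{The reciprocity law}\label{sub:rec}
The next lemma takes the place of a projection onto cusp forms, which is the source of the weight conditions in earlier work.

\begin{lem}\label{lem:cusp}
\begin{enumerate}
\item If $\lambda_{v,n}>h$ for some $v$, then $\mathcal K_\chi$ is cuspidal in both variables.
\item Suppose that $\lambda_{v,n}=h$ for all $v$. There is a ray class group, depending only on $K$, with the following property. If $\f q\nmid\f c$ is a prime of trivial class, then every system of Hecke eigenvalues on $M^n_\lambda(K)/S^n_\lambda(K)$ has $N(\f q)^t$ among the $\mu_{\f q,j}^{\pm1}$.
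\end{enumerate}
\end{lem}
\begin{proof}
(1) If $T\geq0$ and $T_1$ is singular, then $T=\diag[a,1]\,T\,\T{\diag[a,1]}$ for a singular projection $a$. Since $\rho_{\nu_v}$ is divisible by the determinant, \eqref{eq:P} gives $\mathcal P_v(T_v)=0$. This applies to all translates of $\mathcal K_\chi$, and likewise to $T_4$.

(2) Let $g_0$ be the constant term of $g\in M^n_\lambda(K)$ along the parabolic with Levi factor $\GL_1\times G^{n-1}$. It keeps those Fourier coefficients of the translates of $g$ whose index has first row zero. So $g_0=0$ if and only if $g$ is cuspidal.

Such a coefficient is fixed by $\rho_\lambda\left(\begin{smallmatrix}1&0\\ *&1_{n-1}\end{smallmatrix}\right)$. Hence a totally positive $a\in\GL_1(F_\a)$ acts on it by $\prod_va_v^{\lambda_{v,n}}=|a|^h$. It follows that $a\mapsto\vartheta(a)|a|^{-k_0}g_0(ax)$ is a function on $\A^\times/F^\times F_\a^+$. By the Iwasawa decomposition it is invariant under an open subgroup which depends only on $K$. This defines the ray class group.

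If $\f q$ has trivial class, then the cover of $\GL_1(F_{\f q})$ acts on $g_0$ from the left by $\vartheta^{-1}|\cdot|^{k_0}=\vartheta^{-1}|\vartheta|\,|\cdot|^{t+n}$. The square root of the modulus character is $|\cdot|^n$. Comparison with \eqref{eq:ps} gives the claim.
\end{proof}

In case (1) put $\f c'=\f c$. In case (2) choose a prime $\f q$ as in the lemma with $\chi(\f q)=1$, and put $\f c'=\f c\f q$. This is the extra prime in Theorem \ref{thm:right}.

\begin{thm}\label{thm:doubling}
Put $R(V,\chi):=\Lambda_{\f c'}(t,V,\chi)/(\pi^{|\lambda|}\beta BQ(t,\chi)^n)$. Then $R(V^\sigma,\chi^\sigma)$ vanishes either for all $\sigma$ or for none. In the second case
\[
\sigma\left(\frac{[g,g']}{R(V,\chi)}\right)=\frac{[g^\sigma,g'^\sigma]}{R(V^\sigma,\chi^\sigma)}\qquad\text{for all }g,g'\in V .
\]
\end{thm}
\begin{proof}
In case (2), suppose first that the inverse Euler factor at $\f q$ vanishes at $t$. Then so do its conjugates. As $\Lambda_{\f c}$ is finite at $t$, all $R(V^\sigma,\chi^\sigma)$ vanish. Otherwise $\Lambda_{\f c'}\sim\Lambda_{\f c}$ at $t$, and by Lemma \ref{lem:cusp} each $V^\sigma$ is a full generalised eigenspace in the space of all modular forms of level $K$ and the relevant weight.

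So in both cases $\mathcal K_\chi$ has a component in $V\otimes V$, taken along the other generalised eigenspaces, and this component is compatible with $\sigma$. The other generalised eigenspaces are orthogonal to $V$. By Proposition \ref{prop:identity}, the matrix of the component in a basis of $V$ is $Z$ times the inverse of the Gram matrix of $[\ ,\ ]$. The theorem now follows from $\mathcal K_\chi^\sigma=\mathcal K_{\chi^\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:right}]
Write $f=\sum_jg_j\Theta_{\varphi_j}$, where the $\varphi_j$ are characteristic functions of distinct cosets of a lattice. The $g_j$ lie in one eigenspace $V$ of weight $\kappa$. By Proposition \ref{prop:theta}, $\langle f,f\rangle$ is a fixed rational multiple of $\beta\sum_j[g_j,g_j^c]$. Moreover $BQ^n=C^+Q^r$.

If the coefficients lie in a CM field, then $(g_j^c)^\sigma=(g_j^\sigma)^c$, and Theorem \ref{thm:doubling} gives the law. If they are algebraic, the same theorem shows that the quotient is fixed by $\Aut(\C/\overline\Q)$. Enlarging the ideal only multiplies the value by an equivariant number.
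\end{proof}

\section{Transfer to the general linear group}\label{sec:transfer}

\subsection{Regular self-dual representations}
For $a\in\frac12\Z_{>0}$ let $\varrho_a$ be the representation of the real Weil group induced from $(z/\bar z)^a$. We call a self-dual cuspidal representation $\tau$ of $\GL_m(\A)$ \emph{regular} if at each real place its parameter is $\bigoplus_{a\in A_v}\varrho_a$, together with one character $\sgn^{e_v}$ when $m$ is odd. Here $A_v$ is a set of $\lfloor m/2\rfloor$ distinct positive numbers. It lies in $\Z$ if $\tau$ is orthogonal, and in $\frac12+\Z$ if $\tau$ is symplectic \cite[Theorem 1.4.2]{A}. We write $\omega_\tau$ for the central character.

Let $j\in\Z$ in the orthogonal case, and $j\in\frac12+\Z$ in the symplectic case. The pair $(j,\chi)$ is critical for $\tau$ if $1-a\leq j\leq a$ for all $a\in\bigcup_vA_v$ and, for odd $m$, if the sign $(-1)^{j+e_v}\chi_v(-1)$ is $1$ for all $v$ when $j\geq1$, and $-1$ for all $v$ when $j\leq0$.

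By Clozel \cite[Th\'eor\`eme 3.13]{Cl}, applied to $\tau$ or to $\tau|\det|^{1/2}$, there is a regular $\tau^\sigma$ such that the inverse Euler factors of $L(j,\tau\otimes\chi)$ are equivariant. Conjugation permutes the $A_v$ and fixes $\omega_\tau$, and hence the $e_v$. The field of rationality of $\tau$ is a number field. By Jacquet and Shalika \cite{JS}, the Euler factors of $L(s,\tau\otimes\chi)$ are finite for $\mathrm{Re}(s)\geq\frac12$, and $L(s,\tau\otimes\chi)\neq0$ for $\mathrm{Re}(s)\geq1$.

\begin{lem}\label{lem:FE}
Let $(j,\chi)$ be critical for $\tau$. Put $j'=0$ for even $m$. For odd $m$ assume that $j\geq1$, and put $j'=j$. Then
\[
L(j,\tau\otimes\chi)\sim(2\pi i)^{d(\lfloor m/2\rfloor(2j-1)+j')}D_F^{m/2}\,\g(\omega_\tau\chi^m)\,L(1-j,\tau\otimes\chi^{-1}).
\]
\end{lem}
\begin{proof}
We use the functional equation. Each $\varrho_a$ contributes
\[
i^{2a+1}\Gamma_\C(1-j+a)/\Gamma_\C(j+a)\in(2\pi i)^{2j-1}\Q^\times,
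\]
and each sign character contributes an element of $(2\pi i)^j\Q^\times$.

The finite epsilon factors are defined by the local functional equations of Godement and Jacquet, which are identities of rational functions. Applying $\sigma$ to them replaces $(\tau,\chi,\Psi)$ by $(\tau^\sigma,\chi^\sigma,\Psi(u\,\cdot))$. It also conjugates the self-dual measure on $M_m(\A_\h)$, which is $D_F^{-m^2/2}$ times a rational measure. The change of $\Psi$ multiplies the epsilon factor by the central character at $u$. So the product of the finite epsilon factors at $j$ is $\sim D_F^{m/2}\g(\omega_\tau\chi^m)$.
\end{proof}

\subsection{The parameter of $f$}

\begin{prop}\label{prop:transfer}
There are regular self-dual cuspidal representations $\tau_i$ of $\GL_{m_i}(\A)$ and integers $d_i\geq1$, unique up to order, with the following properties.
\begin{enumerate}
\item The products \eqref{eq:Lambda} and \eqref{eq:factor} agree at almost all primes. The representation $\tau_i$ is orthogonal if and only if $d_i+l$ is odd. For even $l$ we have $\prod_i\omega_{\tau_i}^{d_i}=\psi_S$.
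\item At each $v\in\a$ consider the segments of $d_i$ consecutive numbers centred at the entries of the infinitesimal character of $\tau_i$, for all $i$. They partition the set $\{\pm(\kappa_v-j):1\leq j\leq n\}$, to which $0$ is added for even $l$.
\item The data attached to $f^\sigma$ are the $(\tau_i^\sigma,d_i)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Pi_f$ be an irreducible constituent of the representation generated by a component of $f$. It is cuspidal by Proposition \ref{prop:theta}. At each real place it is the holomorphic discrete series with infinitesimal character $(\kappa_v-1,\dots,\kappa_v-n)$. It has an elliptic Arthur parameter, by \cite[Theorem 1.5.2]{A} for even $l$ and \cite[Theorem 1.1]{GI} for odd $l$. The Satake parameters used there differ from ours by a global quadratic character, which is $\psi_S$ for even $l$. Twisting by it gives (1).

For even $l$, (2) holds because the members of a local packet have the infinitesimal character of their parameter. For odd $l$ the parameter is constructed in \cite{GI} from that of the stable range theta lift to $\mathrm{SO}_{2n'+1}$, by deleting the summand $1[2n'-2n]$. So (2) follows from the correspondence of infinitesimal characters \cite{Pr}.

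The representation $\tau_{i,v}$ is generic and unitary, so its exponents have absolute value less than $\frac12$. By (2) they lie in $\frac12\Z$, so they vanish. Using (2) again we see that $\tau_i$ is regular. Uniqueness is the classification theorem of \cite{JS}, and with subsection \ref{sub:L} it gives (3).
\end{proof}

By (2) at most one $m_i$ is odd. If there is one, we give it the index $0$. From now on we enlarge $\f c_f$ so that the agreement in (1) holds at all $\f p\nmid\f c_f$.

\subsection{The multiplicity formula}\label{sub:mult}
We recall what we need about a parameter $\boxplus_i\tau_i[d_i]$ of a symplectic group. For even $m_i$ let $s_i$ act by $-1$ on the $i$-th summand and by $1$ on the others. These elements generate the global component group.

\begin{enumerate}
\item[(M1)] A member of the global packet occurs in the discrete spectrum if and only if, for each such $i$, the product of its local characters at $s_i$ equals $\prod_{i'}\varepsilon(\frac12,\tau_i\times\tau_{i'})^{\min(d_i,d_{i'})}$. Here $\tau_{i'}$ runs over the summands of the type opposite to that of $\tau_i$ \cite[Theorem 1.5.2]{A}, \cite[section 8.3]{CL}.
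\item[(M2)] If all $d_i=1$, then at each finite place every character of the local component group occurs \cite[Theorem 1.5.1]{A}.
\item[(M3)] Suppose that a real packet contains the holomorphic discrete series with infinitesimal character $a_1>a_2>\dots>0$. Then the odd-dimensional summand of the real parameter is a single character. On a summand $\varrho_{a_j}[1]$ the character of this discrete series is $\pm(-1)^j$, with the sign independent of $j$. See \cite{AMR}, and \cite[sections 8.4, 8.5]{CL} or \cite{At}.
\end{enumerate}

We call a regular orthogonal $\tau$ of even degree $m$ \emph{obstructed} if all of the following hold:
\begin{enumerate}
\item[(a)] at every finite place its parameter has the form $\varrho\oplus\varrho^\vee$;
\item[(b)] every $A_v$ is a disjoint union of pairs $\{a,a+1\}$;
\item[(c)] $dm/4$ is an odd integer.
\end{enumerate}
The condition in (a) holds at a place if and only if the element $s_i$ attached to $\tau$ is trivial in the local component group. Condition (a) implies $\omega_\tau=1$, and hence $4\mid m$. All three conditions are invariant under quadratic twists.

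\begin{lem}\label{lem:unob}
None of the $\tau_i$ attached to $f$ is obstructed. If $l$ is even, then $d_0=1$, and $e_v\equiv n+l/2\pmod2$ for $\tau_0$.
\end{lem}
\begin{proof}
For even $l$ we have $d_0=1$ by (M3). Comparing determinants at $v$ in Proposition \ref{prop:transfer}(1) gives $\sgn^{n+e_v}=\sgn^{l/2}$.

Suppose that $\tau_i$ satisfies (a) and (b). The segments in Proposition \ref{prop:transfer}(2) are disjoint, so $d_i=1$ and $l$ is even. We apply (M1) to $\Pi_f$. The finite places contribute $1$ by (a). Each real place contributes $(-1)^{m_i/4}$ by (b) and (M3).

Now let $\tau_{i'}$ be symplectic. At a finite place the root number of $\tau_i\times\tau_{i'}$ is $\det(\varrho\otimes\tau_{i',v})(-1)=1$. At a real place the root number of $\varrho_a\otimes\varrho_{a'}$ is $-1$ if $a>a'$, and $1$ otherwise. As $d_{i'}\geq2$ and the segments are disjoint, $a'$ does not lie between the members of a pair $\{a,a+1\}$. So the real root numbers are $1$ as well. Thus (M1) gives $(-1)^{dm_i/4}=1$, and (c) fails.
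\end{proof}

\section{Twisted $L$-values of self-dual representations}\label{sec:GL}

Let $\tau$ be regular and self-dual of degree $m$. For a critical pair put
\[
A(j,\tau,\chi):=\frac{L(j,\tau\otimes\chi)}{\bigl((2\pi i)^{d\lfloor j\rfloor}\g(\chi)\bigr)^{m'}},\qquad m':=\begin{cases}\lceil m/2\rceil&j\geq1,\\\lfloor m/2\rfloor&j<1.\end{cases}
\]
Let $X^\epsilon$ be the set of critical pairs with $(-1)^{\lfloor j\rfloor}\chi_v(-1)=\epsilon_v$ for all $v$. We say that $A$ \emph{admits a period} on a set of pairs if there are numbers $\Omega_\sigma\in\C^\times$ such that
\begin{equation}\label{eq:period}
\sigma\bigl(A(j,\tau,\chi)/\Omega_1\bigr)=A(j,\tau^\sigma,\chi^\sigma)/\Omega_\sigma
\end{equation}
for all $\sigma$ and all pairs in the set. This property is preserved by products, by quotients with non-zero denominators, and by non-zero factors independent of $(j,\chi)$.

\begin{thm}[Grobner-Raghuram, Jiang-Sun-Tian]\label{thm:symp}
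If $\tau$ is symplectic, then $A$ admits a period on each $X^\epsilon$.
\end{thm}

This is the reciprocity law of \cite[Theorem 7.1.2]{GR}, with the dependence of its archimedean constant on $j$ determined in \cite{JST}. See also \cite{JLST}.

\begin{prop}\label{prop:orth}
Let $\tau$ be orthogonal and not obstructed. Then $A$ admits a period on $X^\epsilon\cap\{j\geq1\}$ and on $X^\epsilon\cap\{j\leq0\}$. If $m$ is even and $1\notin\bigcup_vA_v$, then it admits a period on $X^\epsilon$.
\end{prop}
\begin{proof}
For $m=1$ this follows from \eqref{eq:SK} and Lemma \ref{lem:FE}. Let $m\geq2$.

\emph{Step 1: an auxiliary cusp form.} For even $m$ let $\xi$ be any character with $\xi^2=1$. For odd $m$ let $\xi=\omega_\tau$. We construct a parameter $\Xi$ of some $\Sp_{n'}$ which contains $\tau\otimes\xi$, has all $d_i=1$, and has a discrete automorphic member which is a holomorphic discrete series at every real place. All its summands will be orthogonal, so the products of root numbers in (M1) are empty.

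If $m$ is odd, take $\Xi=\tau\otimes\xi$. The component group is trivial, so there is no condition.

If $m$ is even and (a) or (c) fails, take $\Xi=(\tau\otimes\xi)\boxplus\omega_\tau$. There is one sign condition. If (a) fails at some place, we can meet the condition there by (M2). If (a) holds, then by (M3) the real places contribute $(-1)^{dm/4}=1$, and we take trivial characters at the finite places.

In the remaining case (a) and (c) hold and (b) fails. Then there are a place $v_0$ and an odd index $j$ with $a_j>a_{j+1}+1$, where $A_{v_0}=\{a_1>a_2>\dots\}$. Put $a'_{v_0}=a_j-1$, and choose integers $a'_v>\max A_v$ for $v\neq v_0$. Take a CM quadratic extension of $F$ and an automorphic character $\varsigma$ of its norm one torus with archimedean components $z^{a'_v}$. Let $\tau'$ be the automorphic induction of $z\mapsto\varsigma(z/\bar z)$. It is regular and orthogonal of degree $2$, with $A_v(\tau')=\{a'_v\}$ and $\omega_{\tau'}\neq1$. Take
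\[
\Xi=(\tau\otimes\xi)\boxplus\tau'\boxplus\omega_{\tau'}.
\]
Inserting $a'_v$ shifts the position of an odd number of elements of $A_v$ for $v=v_0$, and of an even number for $v\neq v_0$. So the real places now contribute $-(-1)^{dm/4}=1$ to the condition for $\tau$. By (M2) we can meet the condition for $\tau'$ at an inert prime. By (a) this does not disturb the condition for $\tau$.

In each case the member obtained is cuspidal, being discrete and tempered at infinity \cite{W}. Its lowest $K$-type gives an eigenform $g\in S^{n'}_\lambda$ with $l=0$ and $\lambda_{v,n'}-n'=\min A_v$. Up to finitely many Euler factors, its $L$-function is $L(s,\Xi\otimes\chi)$.

\emph{Step 2: the pairs with $j\geq1$, outside \eqref{eq:exc}.} We apply Theorem \ref{thm:doubling} to $g$ and $g^c$, for $1\leq j\leq\min\bigcup_vA_v$ and $\chi_v(-1)=(-1)^{j+n'}$. The values $L(j,\Xi\otimes\chi)$ are non-zero, and their Euler factors are finite and equivariant. Hence
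\[
L(j,\Xi\otimes\chi)\big/\bigl((2\pi i)^{dj}\g(\chi)\bigr)^{n'+1}
\]
admits a period, namely a constant multiple of $[g^\sigma,(g^c)^\sigma]$.

We now divide by the contributions of the other summands of $\Xi$. For the character we use \eqref{eq:SK}. For $\tau'$ we use the present step, which applies to $\tau'$ without a further summand because (a) fails for it. This gives \eqref{eq:period} for the pairs $(j,\xi\chi)$. For odd $m$ these are all the critical pairs in question. For even $m$ we reach every sign by varying the signature of $\xi$.

\emph{Step 3: $F=\Q$, $j=1$ and $\chi^2=1$.} Choose a cyclic cubic field $F'$, with character $\xi'$, which ramifies at a prime where $\tau$ is unramified. If (a) fails at some prime, we also require $F'$ to split there. The base change $\tau_{F'}$ is cuspidal \cite{AC}, regular, orthogonal and not obstructed. For $(1,\chi)\in X^\epsilon$ we have
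\[
A(1,\tau_{F'},\chi\circ N_{F'/\Q})\sim A(1,\tau,\chi)\,A(1,\tau,\chi\xi')\,A(1,\tau,\chi\xi'^2).
\]
Since $F'\neq\Q$, Step 2 shows that the left side admits a period for all these $\chi$. Taking $\chi^6\neq1$, we see that this period may be taken to be $\Omega_\sigma^3$, where $\Omega_\sigma$ is the period of $\tau$ from Step 2. Now let $\chi^2=1$. The last two factors are non-zero and satisfy \eqref{eq:period}. Hence so does the first.

\emph{Step 4: the left half.} The statement for $j\leq0$ follows from that for $j\geq1$ by Lemma \ref{lem:FE}.

Finally let $m$ be even and $1\notin\bigcup_vA_v$, so that $0$, $1$ and $2$ are critical. By \cite[Theorem 7.21]{HR} for $\GL_m\times\GL_1$, the ratio of two successive critical values of the completed $L$-function is an equivariant multiple of a relative period of $\tau$. This period is inverted when both points are shifted by one. Multiplying two such ratios gives $L(2,\tau\otimes\chi)\sim\pi^{dm}L(0,\tau\otimes\chi)$. In other words $A(0,\tau,\chi)\sim A(2,\tau,\chi)\neq0$, so the two halves of $X^\epsilon$ have a common period.
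\end{proof}

\section{Algebraicity of the critical values}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Fix $\epsilon$, and let $(t,\chi)$ run over the non-polar critical pairs of sign $\epsilon$. We first show that $\Lambda(t,f,\chi)/Q(t,\chi)^r$ admits a period in the sense of \eqref{eq:period}.

Let $a\in A_v(\tau_i)$. The segments centred at $a$ and $-a$ are disjoint, so $a-(d_i-1)/2$ is positive. By Proposition \ref{prop:transfer}(2) it is then at least $\kappa_v-n$. Thus $1-a\leq t+j\leq a$ for every $j$ occurring in \eqref{eq:factor}.

Suppose that $m_i$ is even. For fixed $j$ the pairs $(t+j,\chi)$ are then critical for $\tau_i$ and lie in a single set $X^{\epsilon'}$. By Theorem \ref{thm:symp}, or by Lemma \ref{lem:unob} and Proposition \ref{prop:orth}, $A(t+j,\tau_i,\chi)$ admits a period. The case $1\in A_v(\tau_i)$ causes no difficulty. Indeed, then $\kappa_v\leq n+1$, so $t$ is determined by $\epsilon$ and only one half of $X^{\epsilon'}$ occurs.

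It remains to treat $\tau_0$. If $l$ is even, then by Lemma \ref{lem:unob} we have $d_0=1$ and $(t,\chi)$ is critical for $\tau_0$. The sign $\epsilon$ determines whether $t\geq1$ or $t\leq0$, so Proposition \ref{prop:orth} applies.

Let $l$ be odd and suppose that $\tau_0$ exists. Then $d_0$ is even, so the segment centred at $0$ contains $\frac12$. Hence $\kappa_v=n+\frac12$ for all $v$, and $t=\frac12$. The contribution of $\tau_0$ is
\[
\prod_{j=1-d_0/2}^{d_0/2}L(j,\tau_0\otimes\chi).
\]
The completed $L$-function of $\tau_0\otimes\chi$ is entire, since the pair is not polar. Whether all these $(j,\chi)$ are critical depends only on $\epsilon$. If they are, Proposition \ref{prop:orth} applies to each factor. If they are not, then the Gamma factor has a pole at one of these $j$, because the range is symmetric under $j\mapsto1-j$. In that case $\Lambda(\frac12,f^\sigma,\chi^\sigma)=0$ for all $\chi$ and $\sigma$ under consideration, and there is nothing to prove.

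The exponents $m'$ of all the factors add up to $r$. So $\Lambda/Q^r$ admits a period.

We now make the period depend only on the Hecke eigenvalues. We may assume that not all values vanish. By \eqref{eq:period} their ratios are equivariant, and hence algebraic. So the values for $f$ span a line $W_f$ over $\overline\Q$, which depends only on the eigenvalues. Each $\sigma$ induces a $\sigma$-linear bijection $W_f\to W_{f^\sigma}$, sending the value at $(t,\chi)$ to the value at $(t,\chi^\sigma)$. These maps are compatible with composition.

The stabiliser of the eigenvalues acts continuously on $W_f$ through the absolute Galois group of a number field. By Hilbert's Theorem 90 it fixes a non-zero vector $\Omega^\epsilon(f)$. Let $\Omega^\epsilon(f^\sigma)$ be the image of this vector in $W_{f^\sigma}$. These numbers have the required property. The last sentence of (1) holds because inverse Euler factors are equivariant.
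\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Suppose first that some value $\Lambda_{\f c}(t,f,\chi)$ covered by Theorem \ref{thm:right}, at a non-polar pair, is non-zero. Comparing that theorem with part (1) gives $\Omega^+(f)\sim C^+P(f)$ if the coefficients lie in a CM field, and $\Omega^+(f)\in\overline\Q^\times P(f)$ if they are algebraic. This proves the statement for $\epsilon=+$. We now look for such a value. Put $t_0=\min_v\kappa_v-n$.

Let $\kappa_v>3n/2$ for all $v$. Then $\tau_0$ does not exist for odd $l$, and $d_0=1$ for even $l$. Since all other $m_i$ are at least $2$, we get $d_i\leq n$ for every $i$. At $s=t_0$ all arguments in \eqref{eq:factor} therefore exceed $\frac n2-\frac{n-1}2$, so they are at least $1$. Hence $\Lambda_{\f c}(t_0,f,\chi)\neq0$. It suffices to choose $\chi$ with $\chi^2\neq1$ such that $(t_0,\chi)$ has sign $+$.

Let all $d_i=1$. If $t_0\geq1$, the same argument applies. Otherwise $t=\frac12$ is the only critical point, and all Euler factors are finite there. So either some $\Lambda_{\f c}(\frac12,f,\chi)$ of sign $+$ is non-zero, or all values of sign $+$ vanish and there is nothing to prove.

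It remains to treat $\epsilon=-$ for even $l$. We apply Lemma \ref{lem:FE} to each factor of \eqref{eq:factor}. For a critical pair with $t\geq1$ this gives
\begin{align*}
\Lambda(t,f,\chi)&\sim(2\pi i)^{d(n(2t-1)+t)}D_F^{1/2}\,\g(\psi_S\chi^{2n+1})\,\Lambda(1-t,f,\chi^{-1})\\
&\sim\frac{C^+\,Q(t,\chi)^{n+1}}{C^-\,Q(1-t,\chi^{-1})^n}\,\Lambda(1-t,f,\chi^{-1}),
\end{align*}
where we used $\g(\psi_S)\sim i^{dl/2}N(\det2S)^{1/2}$. So the statement for $\epsilon=-$ follows from that for $\epsilon=+$.
\end{proof}

\begin{rem}\label{rem:pole}
The polar pair cannot be included. Take $F=\Q$, $n=l=1$, $S=1$, $k=2$ and
\[
f(z,w)=\sum_{x\in\Z}\chi_{-4}(x)\,x\,\mathbf e(x^2z)\ \sum_{y\in\Z}\mathbf e(y^2z+2yw).
\]
The first factor is a cuspidal theta series of weight $\frac32$, and its Satake parameters in the normalisation \eqref{eq:ps} are $\chi_{-4}(p)p^{\pm1/2}$. So $\Lambda(s,f,\chi_{-4})=\zeta(s-\frac12)\zeta(s+\frac12)$ has a pole at the critical point $\frac12$. For the trivial character, on the other hand, $\Lambda(\frac12,f,1)=\pi/8$. Rankin's method gives $\langle f,f\rangle\in\pi^{-1}\Q^\times$, in agreement with Theorem \ref{thm:right}.
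\end{rem}

\end{document}
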